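# The optimal size of a square inscribed between two Lipschitz graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a Jordan curve formed by the graphs of two $L$-Lipschitz functions $f\le g$. For $L\le1$, we prove that $\Gamma$ inscribes a square of side at least $\max(g-f)/(1+L)$, and that this bound is attained. For $L=1$ this gives the constant $1/2$ predicted by Rifford, in place of his $0.018$. We also obtain sharp bounds for rectangles and for a range of isosceles trapezoids, as well as a bound for every $L>1$ under a condition at the two ends of the curve. The square is found as a mountain pass point of an explicit function of three real variables.

## 1 Introduction and main result

In [12], Tao proved that a Jordan curve made of two graphs with Lipschitz constant smaller than $1$ inscribes a square, that is, contains its four vertices. Toeplitz's conjecture, according to which every Jordan curve does so, is still open (see [9] for a survey). The obstacle is that squares inscribed in approximating curves may shrink to a point, so one looks for lower bounds on their size.

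Rifford [11] found such a bound in Tao's setting: two $1$-Lipschitz graphs $f\le g$ carry a square of side at least $C\max(g-f)$, with $C=0.018$. On the basis of computer experiments, he predicted that the optimal constant is $1/2$. He also asked whether the $1$-Lipschitz assumption can be weakened.

The existence problem has since progressed considerably. Greene and Lobb [5] treated squares for Lipschitz constants below $1+\sqrt2$, and all rectangles for Lipschitz constant $1$. Asano and Ike [2] treated all rectangles in all rectifiable curves. These works rely on Floer homology and on microlocal sheaf theory respectively. To our knowledge, Rifford's constant has not been improved.

Throughout, $f,g:[t_0,t_1]\to\mathbb R$ are $L$-Lipschitz, equal at $t_0$ and at $t_1$, and satisfy $f<g$ on $(t_0,t_1)$. We write $\Gamma$ for the union of their graphs and set $M=\max(g-f)$. For $\ell>0$, we shall use the following condition at the two ends:

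$$(\mathbf C_\ell)\qquad |\varphi(t)-\varphi(t_i)|\le \ell\,|t-t_i|\quad\text{for } \varphi\in\{f,g\},\ i\in\{0,1\},\ t\in[t_0,t_1].$$

It holds automatically if $L\le\ell$.

**Definition 1.1.** A *shape* is a triple $(p,q,h)$ of positive numbers with $p+q=2$. A trapezoid of this shape and of *size* $r>0$ is an isosceles trapezoid with bases of lengths $pr$ and $qr$ and with height $hr$. Its smaller angle is denoted by $\alpha\in(0,\pi/2]$. It *bridges* $\Gamma$ if the ends of its first base lie on the graph of $f$ and those of its second base lie on the graph of $g$.

Squares have shape $(1,1,1)$, and their size is their side. Our main result is the following.

**Theorem 1.2.**

1. *If $L\le1$, then $\Gamma$ is bridged by a square of side at least*
$$\frac{M}{1+L}.$$
*For each $L\in(0,1]$, there is a curve $\Gamma$ whose only inscribed square has exactly this side. In particular, the optimal constant in Rifford's theorem is $1/2$.*

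2. *If $L>1$ and $(\mathbf C_1)$ holds, then $\Gamma$ is bridged by a square of side at least*
$$\frac{M}{\sqrt{(1+L)(1+L^2)}}.$$

3. *For each $L>1$, there is a curve $\Gamma$ that is bridged by no square. Hence $(\mathbf C_1)$ cannot be dropped from the second point.*

The two lower bounds are special cases of a statement about trapezoids.

**Theorem 1.3.** *Fix a shape $(p,q,h)$ and assume $(\mathbf C_\ell)$ with $\ell=\tan(\alpha/2)$. Then $\Gamma$ is bridged by a trapezoid of this shape whose size $r$ satisfies*

$$r\ge\frac{M}{h+L}\quad\text{if } hL\le1,\qquad\qquad r\ge\frac{M}{\sqrt{h(h+L)(1+L^2)}}\quad\text{if } hL>1. \tag{1}$$

*If $L\le\min(\tan(\alpha/2),1/h)$, there is a curve $\Gamma$ bridged by exactly one trapezoid of this shape, and its size is $M/(h+L)$.*

**Remark 1.4.**

1. Take $p=q=1$ and $h\le1$. For $L\le1$ we obtain a rectangle of every aspect ratio $h$, with long side at least $M/(h+L)$. Its existence, without this bound, is due to Greene and Lobb [5]. For trapezoids and $L<\tan(\alpha/2)$, existence was observed by Matschke (see [12, Section 3]). Barber [3] has existence results for trapezoids in other classes of curves.

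2. Here is the proof for squares and $L\le1$ in outline. Bridging squares correspond to critical points of a function $S$ on $\mathbb R^3$. At a square of side $r$, the value of $S$ is $r^2/2$ plus two errors of the trapezoidal rule, so it is at most $(1+L)r^2/2$. On the other hand, $S$ has a mountain pass at a level at least $M^2/(2(1+L))$. Comparing the two estimates gives $r\ge M/(1+L)$.

3. Several ingredients come from earlier work. The expression defining $S$ is taken from the conservation law of Karasev [8] and Tao [12], which Rifford also uses. We treat it as a generating function, in the spirit of [13]. Its critical values play the role of the actions in [4], and the idea of bounding a minimax value by comparison with a smaller curve appears in [5], for Floer spectral invariants. The treatment of the two ends in Lemma 3.4 is Tao's.

4. Pettersson, Tverberg and Östergård [10] conjectured that a Jordan curve made of edges of the grid $\mathbb Z^2$ and enclosing an axis-parallel square of side $s$ inscribes a square of side at least $s/\sqrt2$. They checked this by computer on small grids.

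   Theorem 1.2 proves it for all *staircase polygons*, that is, unions of two lattice paths with steps $(1,0)$ and $(0,1)$ that meet only at their common ends. Indeed, a rotation by $-\pi/4$ turns the paths into $1$-Lipschitz graphs. It also makes one diagonal of the enclosed square vertical, so that $M\ge\sqrt2\,s$. By Lemma 3.5, the vertices of the inscribed square can be taken in $\mathbb Z^2$.

5. The bounds (1) also hold for two $L$-Lipschitz functions $f<g$ on $\mathbb R$ with a common period, for every $L$ and every shape. Lemma 3.4 is then unnecessary, and in Proposition 3.3 one reduces $x_n$ modulo the period. The existence of a square in the periodic setting is due to Hugelmeyer [6].

6. We do not claim that the second bound in (1) is sharp. Nor do we know whether, for $L>1$ and without $(\mathbf C_1)$, there is always an inscribed square, bridging or not, of side at least $c(L)M$ with $c(L)>0$.

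Section 2 introduces the function $S$, Section 3 contains the estimates and the minimax argument, and Section 4 proves the two theorems.

## 2 Preliminaries and notation

We extend $f$ and $g$ to $\mathbb R$ by making them constant on $(-\infty,t_0]$ and on $[t_1,\infty)$. The extensions are $L$-Lipschitz, are bounded in absolute value by some constant $B$, and coincide outside $(t_0,t_1)$. The union $\widetilde\Gamma$ of their graphs consists of $\Gamma$ and two horizontal rays.

Fix a shape $(p,q,h)$. The trapezoids of this shape are exactly the quadrilaterals with vertices

$$
\begin{aligned}
z_1&=(x,y)-\tfrac p2(a,b), & z_2&=(x,y)+\tfrac p2(a,b),\\
z_3&=(x,y)+h(-b,a)+\tfrac q2(a,b), & z_4&=(x,y)+h(-b,a)-\tfrac q2(a,b),
\end{aligned}\tag{2}
$$

where $(a,b)\ne(0,0)$. The size is $r=\sqrt{a^2+b^2}$. The abscissae of the vertices are

$$x_1=x-\tfrac{pa}2,\qquad x_2=x+\tfrac{pa}2,\qquad x_3=x-hb+\tfrac{qa}2,\qquad x_4=x-hb-\tfrac{qa}2 .$$

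We abbreviate $f_i=f(x_i)$ and $g_i=g(x_i)$. There is a value of $y$ for which $z_1,z_2$ lie on the graph of $f$ and $z_3,z_4$ lie on the graph of $g$ if and only if

$$f_2-f_1=pb,\qquad g_3-g_4=qb,\qquad \frac{g_3+g_4}2-\frac{f_1+f_2}2=ha. \tag{3}$$

That value is $y=(f_1+f_2)/2$.

For $(x,a,b)\in\mathbb R^3$, define

$$S(x,a,b)=\frac1q\int_{x_4}^{x_3}g(t)\,dt-\frac1p\int_{x_1}^{x_2}f(t)\,dt-\frac h2\,(a^2-b^2), \tag{4}$$

where the integrals are oriented. Differentiation gives

$$
\begin{aligned}
\partial_xS&=\frac{g_3-g_4}q-\frac{f_2-f_1}p,\\
\partial_aS&=\frac{g_3+g_4}2-\frac{f_1+f_2}2-ha,\\
\partial_bS&=h\Big(b-\frac{g_3-g_4}q\Big).
\end{aligned}\tag{5}
$$

Thus $\nabla S$ is globally Lipschitz, and it vanishes exactly when (3) holds.

We shall need the classical error bound for the trapezoidal rule (a weak form of Iyengar's inequality [7]). If $\varphi$ is $L$-Lipschitz, then for all real $s,t$,

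$$\left|\int_s^t\varphi(u)\,du-(t-s)\frac{\varphi(s)+\varphi(t)}2\right|=\left|\int_s^t\Big(u-\frac{s+t}2\Big)\varphi'(u)\,du\right|\le\frac L4(t-s)^2. \tag{6}$$

Finally, we set

$$\kappa=\frac{M^2}{2(h+L)}\quad\text{if }hL\le1,\qquad\qquad\kappa=\frac{M^2}{2h(1+L^2)}\quad\text{if }hL>1. \tag{7}$$

With this notation, (1) reads $(h+L)r^2/2\ge\kappa$.

## 3 Some technical results

The first lemma bounds a critical value of $S$ in terms of the size of the corresponding trapezoid.

**Lemma 3.1.** *If $(x,a,b)$ is a critical point of $S$, then*
$$S(x,a,b)\le\frac{h+L}2\,(a^2+b^2).$$

**Proof of Lemma 3.1.** Apply (6) to the two integrals in (4). Since $x_3-x_4=qa$ and $x_2-x_1=pa$, we get

$$S(x,a,b)\le a\Big(\frac{g_3+g_4}2-\frac{f_1+f_2}2\Big)+\frac L4(q+p)a^2-\frac h2(a^2-b^2).$$

By (3), the first term equals $ha^2$. As $p+q=2$, the right-hand side equals $\frac h2(a^2+b^2)+\frac L2a^2$, and the lemma follows. ∎

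Next we construct a path running from $b=-\infty$ to $b=+\infty$ along which $S$ stays large.

**Lemma 3.2.** *There are continuous functions $b\mapsto x(b)$ and $b\mapsto a(b)$ on $\mathbb R$ such that $S(x(b),a(b),b)$ is at least $\kappa$ for every $b$, and tends to $+\infty$ as $|b|\to\infty$.*

**Proof of Lemma 3.2.** Choose $t_*$ with $g(t_*)-f(t_*)=M$, and set $x=x(b)=t_*+phb/2$. Then $x-hb=t_*-qhb/2$.

Let $a\ge0$ and $J=[(hb-a)/2,(hb+a)/2]$. Substitute $t=t_*-qu$ in the first integral of (4) and $t=t_*+pu$ in the second. This gives

$$S(x(b),a,b)=\int_J\big(g(t_*-qu)-f(t_*+pu)\big)\,du-\frac h2(a^2-b^2).$$

The integrand is at least $M-L(p+q)|u|=M-2L|u|$. Therefore

$$S(x(b),a,b)\ge S_0(a,b):=aM-L\,\psi(a,b)-\frac h2(a^2-b^2), \tag{8}$$

where

$$\psi(a,b)=2\int_J|u|\,du=\begin{cases}(a^2+h^2b^2)/2&\text{if }h|b|\le a,\\ a\,h|b|&\text{if }h|b|\ge a.\end{cases}$$

In both cases $\psi(a,b)\le(a^2+h^2b^2)/2$. Put $a_0=M/(h+L)$. We then have

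$$S_0(a_0,b)\ge\frac{M^2}{2(h+L)}+\frac h2(1-hL)\,b^2, \tag{9}$$

with equality when $h|b|\le a_0$.

*Case $hL\le1$.* Take $a(b)=a_0$. By (9), $S_0(a_0,b)\ge\kappa$ for every $b$. For large $|b|$ the function $\psi(a_0,b)$ grows linearly in $|b|$, so (8) shows that $S_0(a_0,b)\to+\infty$.

*Case $hL>1$.* Take
$$a(b)=\min\Big\{a_0,\ \frac{(M-hL|b|)_+}{h}\Big\}.$$
If $h|b|\ge a_0$, then $a(b)=(M-hL|b|)_+/h\le a_0\le h|b|$. Writing $s=h|b|$, we obtain

$$S_0(a(b),b)=\frac{(M-Ls)_+^2+s^2}{2h}.$$

This tends to $+\infty$ with $s$. It is at least $\kappa$ because, by the Cauchy–Schwarz inequality,

$$M^2\le\big((M-Ls)_++Ls\big)^2\le(1+L^2)\big((M-Ls)_+^2+s^2\big).$$

If $h|b|\le a_0$, then $a(b)=a_0$. By the equality case of (9), $S_0(a_0,b)$ decreases with $|b|$ in this range. It is therefore at least its value at $h|b|=a_0$, which we have just bounded below by $\kappa$. ∎

The next proposition is an instance of the mountain pass principle of Ambrosetti and Rabinowitz [1], applied to $-S$. We include the short proof.

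**Proposition 3.3.** *The function $S$ has a critical point at which $S\ge\kappa$.*

**Proof of Proposition 3.3.** Since $S(x,a,0)\le2B|a|-ha^2/2$, the number $K=\sup_{x,a}S(x,a,0)$ is finite. Let

$$E_\pm=\{(x,a,b):\ S(x,a,b)>K,\ \pm b>0\},$$

and let $\mathcal P$ be the set of continuous paths $\gamma:[0,1]\to\mathbb R^3$ with $\gamma(0)\in E_-$ and $\gamma(1)\in E_+$. Set

$$c=\sup_{\gamma\in\mathcal P}\ \min_{[0,1]}S\circ\gamma .$$

A sufficiently long piece of the path of Lemma 3.2 belongs to $\mathcal P$, and every path in $\mathcal P$ meets the plane $\{b=0\}$. Hence $0<\kappa\le c\le K$.

*Step 1: there is a sequence $w_n=(x_n,a_n,b_n)$ with $S(w_n)\to c$ and $\nabla S(w_n)\to0$.*

Suppose not. Then there is $\delta>0$ such that $|\nabla S|\ge\delta$ on $\{|S-c|\le\delta\}$. Let $(\Phi_\tau)_{\tau\ge0}$ be the flow of $\nabla S$, which is globally defined because $\nabla S$ is Lipschitz. The function $S$ is nondecreasing along this flow. An orbit starting in $E_\pm$ thus stays in $\{S>K\}$, never meets $\{b=0\}$, and remains in $E_\pm$. It follows that $\Phi_\tau\circ\gamma\in\mathcal P$ whenever $\gamma\in\mathcal P$.

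As long as an orbit lies in $\{|S-c|\le\delta\}$, the function $S$ increases along it at rate at least $\delta^2$. So $\Phi_{3/\delta}$ maps $\{S\ge c-\delta\}$ into $\{S>c+\delta\}$. Applying this map to a path $\gamma\in\mathcal P$ with $\min S\circ\gamma\ge c-\delta$ contradicts the definition of $c$.

*Step 2: the sequence $(w_n)$ is bounded.*

By (5), we have $|\partial_aS+ha|\le2B$ and $|\partial_bS-hb|\le2hB/q$. Hence $(a_n)$ and $(b_n)$ are bounded.

Suppose that $x_n\to+\infty$ along a subsequence. The four abscissae attached to $w_n$ then eventually exceed $t_1$, where $f$ and $g$ equal the same constant. For such $n$,

$$S(w_n)=-\tfrac h2(a_n^2-b_n^2),\qquad\nabla S(w_n)=(0,-ha_n,hb_n).$$

This forces $S(w_n)\to0$, whereas $c>0$. The case $x_n\to-\infty$ is excluded in the same way.

Any limit point of $(w_n)$ is now a critical point with value $c\ge\kappa$. ∎

The following lemma shows that the two added rays carry no vertex.

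**Lemma 3.4.** *Assume $(\mathbf C_\ell)$ with $\ell=\tan(\alpha/2)$. If the four vertices of a trapezoid of shape $(p,q,h)$ lie on $\widetilde\Gamma$, then they lie on $\Gamma$.*

**Proof of Lemma 3.4.** Suppose that a vertex $z=(\xi,f(t_1))$ has $\xi>t_1$; the case of the other ray is symmetric. Every point $z'=(\xi',\eta')\ne z$ of $\widetilde\Gamma$ satisfies

$$|\eta'-f(t_1)|<\ell\,|\xi'-\xi|.$$

Indeed, if $\xi'\ge t_1$, the left-hand side vanishes. If $\xi'<t_1$, it is at most $\ell(t_1-\xi')$ by $(\mathbf C_\ell)$.

Each of the two sides meeting at $z$ therefore makes an angle smaller than $\alpha/2$ with the horizontal. The lines supporting these sides then meet at an angle smaller than $\alpha$. This is impossible, since the angle of the trapezoid at $z$ is $\alpha$ or $\pi-\alpha$. ∎

The last lemma is used only in the fourth point of Remark 1.4.

**Lemma 3.5.** *If a union of closed edges of the grid $\mathbb Z^2$ inscribes a square, then it inscribes a square at least as large with vertices in $\mathbb Z^2$.*

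**Proof of Lemma 3.5.** Write the vertices as
$$(x,y),\quad (x+a,\,y+b),\quad (x+a-b,\,y+a+b),\quad (x-b,\,y+a),$$
and choose an integer coordinate for each of them.

Suppose that three of the chosen coordinates are of the same kind (abscissae or ordinates), or that two adjacent vertices have integer abscissae and the other two have integer ordinates. Then $a,b\in\mathbb Z$, so the vertices are congruent modulo $\mathbb Z^2$. If they are not lattice points, they are interior points of parallel edges, and we translate the square along these edges.

In the remaining case, after a cyclic relabelling, the numbers $x$, $y+b$, $x+a-b$ and $y+a$ are integers. Replace $(y,a,b)$ by $(y-\tau,a+\tau,b+\tau)$. These four integers do not change, and the other four coordinates are congruent to $\pm(a+\tau)$ modulo $1$. The vertices thus stay on their edges while $\lfloor a\rfloor\le a+\tau\le\lceil a\rceil$, and they are lattice points at both ends of this range. Since $(a+\tau)^2+(b+\tau)^2$ is convex in $\tau$, one of the two ends gives a square at least as large as the original one. ∎

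## 4 Proof of Theorems 1.2 and 1.3

**Proof of the lower bound in Theorem 1.3.** Let $(x,a,b)$ be the critical point given by Proposition 3.3, and let $r=\sqrt{a^2+b^2}$. By Lemma 3.1,

$$\frac{h+L}2\,r^2\ge S(x,a,b)\ge\kappa>0 .$$

Hence $r>0$, and (1) holds by (7). Since (3) is satisfied, the points (2) with $y=(f_1+f_2)/2$ form a trapezoid of size $r$ with $z_1,z_2$ on the extended graph of $f$ and $z_3,z_4$ on the extended graph of $g$. By Lemma 3.4, this trapezoid bridges $\Gamma$.

**Proof of the sharpness in Theorem 1.3.** Assume $L\le\min(\tan(\alpha/2),1/h)$. Fix $M>0$ and put $r_0=M/(h+L)$. Let $\phi:[0,\infty)\to[0,\infty)$ be the continuous function with $\phi(0)=0$, slope $L$ on $[0,r_0/2]$, and slope $L/2$ afterwards. Set

$$f(t)=p\,\phi(|t|/p),\qquad g(t)=M-q\,\phi(|t|/q), \tag{10}$$

on the interval $[-T,T]$ where $f\le g$. These functions are $L$-Lipschitz and $\max(g-f)=M$. A bridging trapezoid exists by the first part of the proof, so it remains to identify it.

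Consider any bridging trapezoid, written as in (2), so that (3) holds. We have $a\neq0$, since a chord of a graph is not vertical. Moreover $\min g=\max f$ on $[-T,T]$, so the third equation in (3) gives $a>0$.

Put $u=x/p$ and $v=(hb-x)/q$, so that $pu+qv=hb$. The first two equations in (3) become

$$D(u)=D(v)=b,\qquad\text{where } D(s)=\phi(|s+a/2|)-\phi(|s-a/2|).$$

The number $D(s)$ has the same sign as $s$, and $|D(s)|\le2L|s|$. Therefore $u$, $v$ and $b$ have the same sign, and

$$h|b|=p|u|+q|v|\ge\frac{(p+q)|b|}{2L}=\frac{|b|}L\ge h|b|.$$

Equality must hold throughout, so $|b|=2L|u|=2L|v|$.

Suppose that $b\ne0$. The equality $|D(u)|=2L|u|$ then requires that $|u|\le a/2$ and that $\phi$ have slope $L$ on $[a/2-|u|,\,a/2+|u|]$. In particular,

$$a/2+|u|\le r_0/2 .$$

All four vertices then correspond to the part of $\phi$ with slope $L$, and the third equation in (3) reads $M-La=ha$. Thus $a=r_0$, which contradicts the last display because $u\ne0$.

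Consequently $b=u=v=0$, and the third equation in (3) reads $ha+2\phi(a/2)=M$. Its left-hand side is strictly increasing in $a$, so $a=r_0$ is its only solution. The bridging trapezoid is therefore unique, and its size is $r_0$. ∎

**Proof of the third point of Theorem 1.2.** Choose $\lambda\in(1,L)$, and then $N>1$ such that $\lambda(N+1)/(N-1)\le L$. Consider the triangle with vertices

$$P=(-N,N\lambda),\qquad Q=(0,0),\qquad R=(-1,-\lambda).$$

Let the graph of $g$ be the side $PQ$, and let the graph of $f$ be $PR\cup RQ$. Both functions are $L$-Lipschitz. The angle at $Q$ is obtuse, since $\langle P,R\rangle=N(1-\lambda^2)<0$.

Suppose that a square bridges this curve. It has one side on $PQ$. Its other two vertices are the two points where some parallel to $PQ$ meets the boundary of the triangle, so one of them lies on $RQ\setminus\{Q\}$. The orthogonal projection of this vertex onto the line $PQ$ is another vertex of the square. Because the angle at $Q$ is obtuse, this projection falls outside the segment $PQ$, which is a contradiction.

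**Proof of the second point of Theorem 1.2.** Apply Theorem 1.3 with $p=q=h=1$. Here $\alpha=\pi/2$ and $\ell=1$.

**Proof of the first point of Theorem 1.2.** If $L\le1$, then $(\mathbf C_1)$ holds and the lower bound follows from Theorem 1.3 in the same way.

Now consider the curve (10) with $p=q=h=1$. We know that it is bridged by exactly one square, whose side is $M/(1+L)$. We show that it inscribes no other square.

An inscribed square that does not bridge the curve either has three vertices on one graph, or has one diagonal with both ends on the graph of $f$ and the other diagonal with both ends on the graph of $g$. In both cases, two chords of $L$-Lipschitz graphs are perpendicular. This forces $L=1$ and the slopes of the two chords to be $1$ and $-1$. Each chord is then contained in the corresponding graph.

In the second case, the centre of the square would lie on both graphs above an interior point of $[-T,T]$, which is impossible.

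In the first case, we may assume by symmetry that the three vertices lie on the graph of $f$. This graph has slope $-1$ only on $[-M/4,0]$, and slope $1$ only on $[0,M/4]$. The three vertices are therefore $(0,0)$ and $(\pm s,s)$ for some $0<s\le M/4$. The fourth vertex $(0,2s)$ is not on $\Gamma$, since $f(0)=0<2s<M=g(0)$. This contradiction completes the proof. ∎
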